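\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{\mathbf f}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\st}{\mathsf t}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
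\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Analytic continuation of the equivariant big $J$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milanov proved that, for generic equivariant parameters, the big $J$-function of a GKM manifold converges near the large radius limit. We describe the $J$-function globally, for any torus action with isolated fixed points and any parameters at which no tangent weight vanishes. In canonical coordinates it is meromorphic on an explicit convex polyhedron. We determine its largest domain of meromorphy that is invariant under rotation of the Novikov variables. If the specialized weight lattice is discrete, the $J$-function has the Painlev\'e property: it is meromorphic on the universal cover of the complement of an explicit hyperplane arrangement. Without discreteness it continues along a dense set of paths, but already for $\PP^2$ it fails to continue along some paths that avoid the arrangement.
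\end{abstract}

\tableofcontents

\section{Introduction and summary}

\subsection{Overview}

Let a torus $T$ act on a smooth projective variety $X$. The equivariant big $J$-function of $X$ is a formal series that encodes the genus-$0$ Gromov--Witten (GW) invariants. Milanov \cite[Theorem 1.2]{Milanov} proved that it converges near the large radius limit, and is meromorphic in $z\in\C^\times$, when $X$ is a GKM manifold and the equivariant parameter $\lambda$ is \emph{admissible}. Admissibility means that the tangent weights at each fixed point, evaluated at $\lambda$, are non-zero and pairwise linearly independent over $\R$. Iritani \cite{Iritani2026} proved the convergence of the potentials of GKM manifolds in every genus. Toric varieties and flag varieties were treated earlier in \cite{Iritani2007} and \cite{LLYZ}, and McLean \cite{McLean} gave factorial bounds for arbitrary targets. These convergence theorems are local. They do not say how far the functions extend or where their singularities are.

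For a semisimple Frobenius manifold with an Euler field, such questions were answered by Dubrovin \cite{Dubrovin}. The structure is governed by an isomonodromic family of differential equations in $z$, so it continues meromorphically to the universal cover of the configuration space of canonical coordinates. This is called the Painlev\'e property. The argument does not apply at a fixed $\lambda\neq0$. The grading moves $\lambda$, so it yields no differential equation in $z$, and the $J$-function has poles that accumulate at $z=0$.

We solve the continuation problem in the equivariant setting, without the GKM condition and without admissibility. The main results are Theorem \ref{thm:domain} on the exact domain and Theorem \ref{thm:painleve} on the Painlev\'e property. The proof has three parts.

First, we express the poles of the $J$-function through equivariant $K$-theory and the Gamma class. For GKM manifolds this is \cite[Lemma 5.7]{Milanov}, a reformulation of the recursion of Givental and Brown \cite{Givental1996,Brown}. Related statements appear in \cite{AO,CIJ,TV}. We use an orbifold version of the spaces that define shift operators \cite{Iritani2017}, with a weighted projective line as in \cite{CCK}.

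Second, we follow Milanov's idea of treating the $J$-function as a solution of a fixed-point problem. In canonical coordinates the problem is linear. We write it as a $\bar\partial$-equation, as in inverse scattering \cite{BC}, and this avoids the small divisors that occur in \cite{Milanov} for non-admissible $\lambda$.

Third, we continue the solution by moving Stokes factors. The moves are those of the braid group action in \cite{Dubrovin} and of wall-crossing \cite{GMN,KS}. The point to be proved is that finitely many moves suffice, although the possible exponents form an infinite and often dense set.

\subsection{Notation and conventions}

\paragraph{The torus action.} Throughout, $X$ is a smooth projective variety of dimension $n>0$, and $X^T$ is finite with $N$ elements. Let $\ft=\mathrm{Lie}(T)$, and let $\ft_\Z$ and $\ft_\Z^*$ be the lattices of cocharacters and of weights. We identify $H_T^*(\mathrm{pt})=\C[\ft]$ so that $c_1^T(L)|_p$ is the weight of the fiber $L_p$. Let $W_p$ be the multiset of weights of $T_pX$, and put $c_p:=\sum_{w\in W_p}w$. We call $\lambda\in\ft$ \emph{regular} if $w(\lambda)\ne0$ for all $p$ and all $w\in W_p$. Unless stated otherwise, equivariant parameters are specialized at a fixed regular $\lambda$, and we write $w$ for $w(\lambda)$. Restriction to $X^T$ then identifies the cohomology with $\C^N$, with unit $\mathbf 1=(1,\dots,1)$ and coordinates $\tau_p=\tau|_p$.

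\paragraph{The $J$-function.} Choose linearized ample line bundles $L_1,\dots,L_r$ whose classes form a basis of $H^2(X;\Z)$. Put $P_i:=c_1^T(L_i)$ and $P|_p:=(P_1|_p,\dots,P_r|_p)$. We identify a curve class $\beta$ with the vector in $\Z^r$ of its $L_i$-degrees. As in \cite{Milanov},
\[
J(\tau,z)=-z+\tau+\sum_{\beta,l}\frac{q^\beta}{l!}\,\ev_{0*}\Big(\frac{\ev_1^*\tau\cdots\ev_l^*\tau}{-z-\psi_0}\cap[\Mbar_{0,l+1}(X,\beta)]^{\rm vir}\Big),
\]
where unstable terms are omitted, and $J_p:=J|_p$. We mostly use the variable
\[
s:=-1/z .
\]

\subsection{The big $J$-function in canonical coordinates}

The following local statement defines the germ that we are going to continue.

\begin{proposition}\label{prop:local}
Let $\lambda$ be regular.
\begin{enumerate}
\item[(a)] There are unique series $u_p\in\C[[q,\tau]]$ with $u_p|_{q=0}=\tau_p$ such that the coefficients of $g_p:=s\,e^{-u_ps}J_p$ are rational functions of $s$ regular at $s=\infty$. The $u_p$ are canonical coordinates.
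\item[(b)] The series $g_p/\prod_{w\in W_p}\Gamma(1+ws)$ converges to a holomorphic function for $(q,u)$ in a neighborhood of $0$ and $s\in\C$. When all $q_i\ne0$, the sum depends on $(q,u)$ only through the vector $x\in\C^N$ with components
\[
x_p:=u_p+\sum_iP_i|_p\log q_i .
\]
\end{enumerate}
\end{proposition}

Part (a) goes back to Givental \cite{Givental2001}. Write $g(x,s)=(g_p(x,s))_p$. Since $sJ_p=1+\tau_ps+O(s^2)$, we have $g(x,0)=\mathbf 1$ and
\begin{equation}\label{eq:param}
J_p(\tau,z)=-z\,e^{-u_p/z}g_p(x,-1/z),\qquad \tau_p=u_p+\partial_sg_p(x,0).
\end{equation}
In particular $(q,u)\mapsto(q,\tau)$ is biholomorphic near $0$, and Proposition \ref{prop:local} contains \cite[Theorem 1.2]{Milanov}.

By \eqref{eq:param}, continuing $g$ continues both the $J$-function and the flat coordinates. We say that $g$ \emph{extends} to $U$ if it continues to a meromorphic function on $U\times\C$, and similarly for paths. In every extension constructed below, $g_p/\prod_w\Gamma(1+ws)$ is holomorphic outside $\Theta\times\C$, where $\Theta\subset U$ is an analytic hypersurface, possibly empty.

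\subsection{The exact domain}

A \emph{$T$-curve} $C$ is the closure of a one-dimensional orbit. Such curves may be singular and may move in families. The normalization of $C$ is $\PP^1$, and its two fixed points map to the \emph{ends} $p,p'\in X^T$. Let $\varepsilon$ be the tangent weight of $\PP^1$ over $p$. By \cite{Kumar}, the pull-back of $TX$ to $\PP^1$ is a sum of equivariant line bundles. Let $a_i$ be their degrees and $w_i$ their weights at $p$, so that their weights at $p'$ are $w_i-a_i\varepsilon$. Put
\[
Q_C:=e^{(x_p-x_{p'})/\varepsilon}=q^{[C]}e^{(u_p-u_{p'})/\varepsilon},\qquad
\rho_C:=\exp\sum_{i=1}^n\int_0^{a_i}\log|w_i-y\varepsilon|\,dy .
\]
Neither quantity changes if the ends are interchanged. Define
\[
\cD:=\{x\in\C^N:\ |Q_C|<\rho_C\text{ for all $T$-curves }C\}.
\]
We will see that only finitely many different inequalities occur. So $\cD$ is an open convex polyhedron, and it contains $x$ whenever $u$ is bounded and $q$ is small enough. Rotating all $q_i$ by the angle $\vartheta$ acts by $x\mapsto x+i\vartheta\mathbf P$, where $\mathbf P:=(\sum_iP_i|_p)_p$. We call a set \emph{circular} if it is invariant under these rotations. The polyhedron $\cD$ is circular.

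\begin{theorem}\label{thm:domain}
Let $X^T$ be finite and $\lambda$ regular. There is a circular open convex polyhedron $\cD^+\supseteq\cD$, constructed from $K_T^0(X)$ in Section \ref{sec:domain}, with the following properties.
\begin{enumerate}
\item[(a)] $g$ extends to $\cD^+$. In particular, it extends to $\cD$.
\item[(b)] If $g$ extends to a connected circular open set $U\supseteq\cD$, then $U\subseteq\cD^+$.
\item[(c)] If $X$ is a GKM manifold and $\lambda$ is admissible, then $\cD^+=\cD$.
\end{enumerate}
\end{theorem}

Thus, in the setting of \cite{Milanov}, the inequalities $|Q_C|<\rho_C$ give the exact circular domain of meromorphy in canonical coordinates. For $X=\PP^1$ we get $\rho_C=|\varepsilon|^2/e^2$. The point $Q_C=-\varepsilon^2/e^2$ corresponds to $\tau=0$, $q=-\varepsilon^2/4$, where the quantum product is not semisimple.

\subsection{The Painlev\'e property}

Choose a logarithm of each tangent weight and put
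\[
F_p:=x_p-\sum_{w\in W_p}w(\log w-1),\qquad
\Lambda:=\{2\pi i\,\mu(\lambda):\mu\in\ft_\Z^*\}\subset\C .
\]
The numbers in $F_p+\Lambda$ are the critical values of the mirror conjectured in \cite{Milanov}. The set
\[
\cR:=\{x\in\C^N:\ F_p-F_{p'}\notin\Lambda\text{ for all }p\ne p'\}
\]
does not depend on the choice of logarithms. All paths below start in $\cD$.

\begin{theorem}\label{thm:painleve}
Let $X^T$ be finite and $\lambda$ regular.
\begin{enumerate}
\item[(a)] If $\Lambda$ is discrete, then $g$ extends along every path in $\cR$. Hence it extends to the universal cover of $\cR$.
\item[(b)] For any $\Lambda$, $g$ extends along every polygonal path in $\cR$ whose edge vectors are complex multiples of real vectors. Every path in $\C^N$ is a uniform limit of such paths.
\item[(c)] Discreteness cannot be dropped in (a). Let $X=\PP^2$ with its two-dimensional torus, and let the weights at one fixed point be $a$ and $a+b$, where $0<a<b$ and $a/b\notin\Q$. Then there is a path of finite length in $\cR$ along which $g$ does not extend.
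\end{enumerate}
\end{theorem}

Part (a) covers every $\C^*$-action with isolated fixed points. For any $T$ it covers the dense set of regular $\lambda\in\ft_\Z\otimes\Q(i)$. Part (b) allows us to move the canonical coordinates one at a time. When $\Lambda$ is not discrete, we do not know whether $g$ extends along all polygonal paths in $\cR$.

\subsection{Equivariant central charges}

For $E\in K_T^0(X)$, the central charge of \cite{Milanov} can be written as
\begin{equation}\label{eq:Z}
Z(E)=\Big(\frac z{2\pi}\Big)^{n/2}\sum_{p\in X^T}e^{-x_p/z}\,g_p(x,-1/z)\,z^{c_p/z}\operatorname{ch}_T(E_p)\Big(\frac{2\pi i\lambda}z\Big)\prod_{w\in W_p}\frac{\Gamma(1+w/z)}w .
\end{equation}

\begin{corollary}\label{cor:Z}
On each continuation given by Theorems \ref{thm:domain} and \ref{thm:painleve}, and for $x\notin\Theta$, the function $Z(E)$ is holomorphic in $x$ and in $\log z\in\C$.
\end{corollary}

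\section{Torus actions with isolated fixed points}

\subsection{$T$-curves and cells}

Let $C$ be a $T$-curve from $p$ to $p'$, with weight $\varepsilon$ at $p$. Every linearized line bundle $L$ satisfies
\begin{equation}\label{eq:edge}
c_1^T(L)|_p-c_1^T(L)|_{p'}=\deg(L|_C)\,\varepsilon .
\end{equation}
The first non-zero Taylor coefficient of $\PP^1\to X$ at $p$ is a vector in $T_pX$ whose weight is a positive integer multiple of $\varepsilon$. Hence $\varepsilon(\lambda)\ne0$, and only finitely many triples $(p,p',\varepsilon)$ occur.

Let $\sigma$ be a cocharacter on which no tangent weight vanishes. Let $X_p^\sigma:=\{y:\lim_{t\to0}\sigma(t)y=p\}$ be the Bia{\l}ynicki-Birula cell \cite{BB}. For $E\in K_T^0(X)$ define an entire function $[E]:\ft\to\C^N$ by
\[
[E]_p(\xi):=\operatorname{ch}_T(E_p)(2\pi i\xi).
\]
Let $B^\sigma$ be the matrix whose column $p'$ is $[\cO_W]$, where $W$ is the closure of $X_{p'}^\sigma$.

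\begin{lemma}\label{lem:cells}
We have $B^\sigma_{pp}=\prod_{w\in W_p,\ w(\sigma)<0}(1-e^{-2\pi iw(\xi)})$. If $p\ne p'$ and $B^\sigma_{pp'}\ne0$, then there is a chain of $T$-curves from $p$ to $p'$, each with $\varepsilon(\sigma)<0$ at its initial end. In particular $B^\sigma$ is triangular for a suitable order on $X^T$.
\end{lemma}

\begin{proof}
A cell is smooth and open in its closure, so the Koszul resolution gives the diagonal entries.

If $B_{pp'}^\sigma\ne0$, then $p$ lies in the closure $W$ of $X_{p'}^\sigma$. Take a small polydisc around $p$ on which the action is linear, and points $y_k\in X_{p'}^\sigma$ that tend to $p$. As $t$ decreases from $1$ to $0$, the point $\sigma(t)y_k$ leaves the polydisc, while its coordinates with $w(\sigma)>0$ decrease. So the exit points accumulate at a point of $W\cap X_p^{-\sigma}$ other than $p$. The quotient of $(W\cap X_p^{-\sigma})\setminus\{p\}$ by $\sigma$ is therefore a non-empty closed $T$-stable subvariety of a weighted projective space. By Borel's theorem it has a fixed point, which is a $T$-curve in $W$ with $\varepsilon(\sigma)<0$ at $p$.

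Repeat the argument at the other end of this curve. By \eqref{eq:edge} the number $P_1|_p(\sigma)$ increases at each step, so we eventually reach $p'$.
\end{proof}

\subsection{The $K$-theory sheaf}

Let $\cK^\ft\subset\cO_\ft^N$ be the $\cO_\ft$-module generated by the vectors $[E]$. It is a ring under componentwise multiplication. Let $\cK\subset\cO_\C^N$ be the module generated by the functions $s\mapsto[E](s\lambda)$. Put
\[
(h,h'):=\sum_p\frac{h_ph'_p}{\prod_{w\in W_p}(1-e^{-2\pi iw(\xi)})}.
\]

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] The columns of $B^\sigma$ form a basis of $\cK^\ft$, and their restrictions form a basis of $\cK$. A meromorphic germ $h$ belongs to $\cK^\ft$ if and only if $(h,[E])$ is holomorphic for all $E$.
\item[(b)] If $v\in\cK_{s_0}$ and $f$ is holomorphic near the set $\{v_p(s_0)\}_p$, then $(f(v_p))_p\in\cK_{s_0}$.
\item[(c)] If $L$ is a linearized line bundle and $k\in\cO_{s_0}$, then $\big(e^{k(s)(s-s_0)c_1^T(L)|_p}\big)_p$ is a unit of $\cK_{s_0}$.
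\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Lefschetz formula \cite{AB}, $([E],[E'])$ is the character of $\chi(X,E\otimes E')$, so it is entire. By Lemma \ref{lem:cells}, the matrix of pairings between the columns of $B^{-\sigma}$ and of $B^\sigma$ has determinant $1$. Hence a germ whose pairings with the columns of $B^{-\sigma}$ are holomorphic is a holomorphic combination of the columns of $B^\sigma$. Finally, $\det B^\sigma(s\lambda)$ is not identically zero because $\lambda$ is regular.

(b) The remainder of $f(y)$ modulo $\prod_p(y-v_p(s))$ is a polynomial in $y$ with coefficients holomorphic in $s$.

(c) Apply (b) to $v=[L]$, with $f(y)=\Log(y/y_0)$ near each value $y_0=v_p(s_0)$. This shows that $((s-s_0)c_1^T(L)|_p)_p\in\cK_{s_0}$. Now multiply by $\pm k$ and exponentiate.
\end{proof}

\subsection{Singular directions}

A direction $\theta$ is \emph{singular} if $we^{i\theta}\in\R$ for some tangent weight $w$. We fix a real representative of each singular direction and use the following notation.
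\begin{itemize}
\item $\Sigma_\theta$ is the open sector that contains the ray $\arg s=\theta$ and is bounded by the two neighboring singular rays.
\item $W_p^\theta:=\{w\in W_p: we^{i\theta}<0\}$.
\item $\mathcal E_\theta$ is the span of the functions $e^{\omega s}$ with $\omega\in\Lambda$ and $\omega e^{i\theta}\in i\R$.
\item $p\prec_\theta p'$ means that there is a chain of $T$-curves from $p$ to $p'$, each with $\varepsilon e^{i\theta}<0$ at its initial end.
\end{itemize}
By \eqref{eq:edge},
\begin{equation}\label{eq:positive}
p\prec_\theta p'\quad\Longrightarrow\quad e^{i\theta}(P_i|_{p'}-P_i|_p)>0\quad\text{for all }i,
\end{equation}
so $\prec_\theta$ is a strict partial order.

\begin{lemma}\label{lem:Btheta}
There is a matrix $B^\theta$ over $\mathcal E_\theta$ whose columns form a basis of $\cK$ on $\Sigma_\theta$, such that $B^\theta_{pp}=\prod_{w\in W_p^\theta}(1-e^{-2\pi iws})$ and $B^\theta_{pp'}=0$ unless $p=p'$ or $p\prec_\theta p'$.
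\end{lemma}

\begin{proof}
The weights $\mu$ with $\mu(\lambda)e^{i\theta}\in\R$ form a saturated sublattice. So they are exactly the weights that are trivial on some subtorus. Let $X^\theta$ be the fixed locus of this subtorus. It is smooth and projective and contains $X^T$. Its tangent weights are the $w$ with $we^{i\theta}\in\R$. Let $\cK'$ be its $K$-theory sheaf.

Restriction gives $\cK\subset\cK'$. Push-forward gives $\nu\cK'\subset\cK$, where $\nu\in\cK'$ has components $\prod(1-e^{-2\pi iws})$, the product running over the normal weights. These components have no zeros in $\Sigma_\theta$. So $\nu$ is a unit there by Lemma \ref{lem:K}(b), and $\cK=\cK'$ on $\Sigma_\theta$.

By approximating the direction of $\re(e^{i\theta}\lambda)$ we find a cocharacter $\sigma$ such that $w(\sigma)$ has the sign of $we^{i\theta}$ for all tangent weights of $X^\theta$. Let $B^\theta$ be the matrix $B^\sigma(s\lambda)$ of $X^\theta$. It has the required properties by Lemmas \ref{lem:cells} and \ref{lem:K}(a).
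\end{proof}

A matrix is called \emph{adapted to $\theta$} if it is obtained from $B^\theta$ by finitely many operations of the following kind: add to a column $p'$ an $\mathcal E_\theta$-multiple of a column $p\prec_\theta p'$. Adapted matrices have all the properties in Lemma \ref{lem:Btheta}.

\section{Localization and the poles of the $J$-function}

\subsection{Sections of an orbifold fibration}

In this subsection the equivariant parameters are not specialized. Fix homogeneous classes $\phi_1,\dots,\phi_l\in H_T^*(X)$ and put
\[
j_{p,\beta}(\lambda,\hbar):=\int_{[\Mbar_{0,l+1}(X,\beta)]^{\rm vir}}\frac{\ev_0^*[p]\,\prod_i\ev_i^*\phi_i}{\hbar(\hbar-\psi_0)} .
\]
For $\beta=0$ and $l=0,1$ we set $j_{p,\beta}$ equal to $1$ and $\phi_1|_p/\hbar$ respectively. We set it equal to $0$ if $\beta\in\C^r$ is not an effective class. With $\hbar=1/s$, these functions are the Taylor coefficients of $sJ_p$, up to factorials. By virtual localization \cite{GP}, $j_{p,\beta}$ is a rational function whose denominator is a product of linear forms defined over $\Q$. It is homogeneous of degree $d-c_1(\beta)$, where $d=\sum_i(\deg\phi_i-1)$.

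\begin{proposition}\label{prop:K}
For all $\xi_0\in\ft$ and $\kappa\in\C^r$, the vector $h$ with components
\[
h_p(\xi):=\frac{j_{p,\beta_p}(\xi,1)}{\prod_{w\in W_p}\Gamma(1+w(\xi))},\qquad \beta_p:=\kappa-P|_p(\xi_0),
\]
belongs to the stalk of $\cK^\ft$ at $\xi_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:K}(a) we must show that $(h,[E])$ is holomorphic at $\xi_0$. In Steps 1--3 we assume that $\xi_0=\sigma/m$, where $\sigma\in\ft_\Z$ and $m\ge2$ is an integer.

\emph{Step 1: the moduli space.} Consider the orbifold
\[
\mathcal X:=[(X\times(\C^2\setminus0))/\C^*],\qquad t\cdot(y,v_0,v_1)=(\sigma(t)y,\,tv_0,\,t^mv_1).
\]
It fibers over $\mathcal P:=\PP(1,m)$. Over $v_0\ne0$ it is $X\times\C$, and its fiber over $\infty$ is $[X/\mu_m]$. Let $\widehat T:=T\times\C^*$ act by $(t_1y,v_0,t_2v_1)$, with equivariant parameters $(\lambda,\hbar)$. The one-parameter subgroup $A$ given by $(\sigma(t),t^m)$ acts trivially on the fiber over $\infty$.

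The bundles $L_i$ descend to $\mathcal X$. Consider genus-$0$ twisted stable maps to $\mathcal X$ with $l+1$ markings, of degree $1$ over $\mathcal P$ and of $L_i$-degree $\kappa_i$. They form a proper Deligne--Mumford stack with an equivariant perfect obstruction theory, to which virtual localization applies \cite{AGV,AGOT,GP}. An $A$-fixed map has one horizontal component. Its other components and its markings lie over $0$ and $\infty$. Let $\mathcal M$ be the locus of $A$-fixed maps whose last marking lies over $\infty$ and which have no component over $\infty$.

This locus is open and closed in the $A$-fixed stack. Indeed, the position of the marking is locally constant, and having no component over $\infty$ is an open condition. If there is a tree of components over $\infty$, then $A$ acts trivially on it, and with non-zero weight on the tangent line of the horizontal component. The node between them therefore persists under $A$-fixed deformations. Thus $\mathcal M$ is proper and carries a virtual class and a virtual normal bundle $\mathcal N$.

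For a map in $\mathcal M$, the horizontal component is a section of $\mathcal X\to\mathcal P$. Its value at $\infty$ defines a $T$-equivariant map
\[
\ev_\infty:\mathcal M\to Y:=X^{\exp(2\pi i\xi_0)} .
\]
The other $l$ markings map to the fiber $X$ over $0$.

\emph{Step 2: localization.} Under the isogeny $T\times A\to\widehat T$, the equivariant parameter of the first factor is $\epsilon:=\lambda-\hbar\xi_0$. For $\eta\in H_T^*(Y)$ consider
\[
I(\eta):=\int_{[\mathcal M]^{\rm vir}}\frac{\ev_\infty^*\eta\,\prod_i\ev_i^*\phi_i}{e(\mathcal N)} .
\]
Since $\mathcal M$ is proper and the $A$-weights of $\mathcal N$ are non-zero, $I(\eta)\in\C[\epsilon]((\hbar^{-1}))$. By homogeneity we may put $\hbar=1$ and $\lambda=\xi$. We get a formal power series in $\epsilon=\xi-\xi_0$, and $I$ extends to the completion of $H_T^*(Y)$.

Now localize with respect to $T$. A fixed map consists of a section $\{p\}\times\mathcal P$, which has degrees $P|_p(\xi_0)$, and of a $T$-fixed stable map of class $\beta_p$ attached at $(p,0)$. By the normalization sequence, the virtual normal bundle is that of the attached map plus four further summands:
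\begin{itemize}
\item the smoothing of the node, with Euler class $\hbar-\psi_0$;
\item the motion of the node along $\mathcal P$, with Euler class $\hbar$;
\item the gluing term $-T_pX$;
\item the cohomology $H^0-H^1$ of the normal bundle $\bigoplus_{w\in W_p}\cO_{\mathcal P}(w(\sigma))$ of the section.
\end{itemize}
None of these has a fixed part. The attached maps and the first three summands together contribute $j_{p,\beta_p}(\xi,1)$. This also holds in the two unstable cases.

For the last summand, write $w(\xi_0)=k_w+f_w$ with $k_w\in\Z$ and $0\le f_w<1$. The weights of $H^0$ are $w-k\hbar$ with $0\le k\le k_w$, and those of $H^1$ are $w-k\hbar$ with $k_w<k<0$. In both cases the Euler class at $\hbar=1$ is $\Gamma(1+w(\xi))/\Gamma(f_w+w(\epsilon))$. Therefore
\begin{equation}\label{eq:I}
I(\eta)=\sum_ph_p(\xi)\,\eta|_p(\epsilon)\prod_{w\in W_p}\Gamma(f_w+w(\epsilon))\ \in\ \C[[\epsilon]].
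\end{equation}

\emph{Step 3: the choice of $\eta$.} For $0\le f<1$ the function
\[
t_f(y):=\frac1{\Gamma(f+y)\,(1-e^{-2\pi i(f+y)})}
\]
is holomorphic at $y=0$. Decompose $TX|_Y$ and $E|_Y$ into eigenbundles of $\exp(2\pi i\xi_0)$, and let $T_f$ and $E_f$ be those with eigenvalue $e^{2\pi if}$. Put
\[
\eta:=\Big(\sum_f\sum_{y\in E_f}e^{2\pi i(f+y)}\Big)\prod_f\prod_{y\in T_f}t_f(y),
\]
where $y$ runs over equivariant Chern roots. Then \eqref{eq:I} equals $(h,[E])$. A meromorphic germ that is a formal power series is holomorphic.

\emph{Step 4: arbitrary $\xi_0$.} We may assume that $\beta_{p_0}\in\Z^r$ for some $p_0$, since otherwise $h=0$. Let $\mathfrak f$ be the smallest affine subspace defined over $\Q$ that contains $\xi_0$. Choose a rational point $\xi_1\in\mathfrak f$ at which each function $P_i|_p-P_i|_{p_0}$ is an integer only if it is an integer at $\xi_0$. The pair $(\xi_1,\beta_{p_0}+P|_{p_0}(\xi_1))$ defines the same vector $h$, so $(h,[E])$ is holomorphic at $\xi_1$. Its polar divisor consists of rational affine hyperplanes, and any such hyperplane through $\xi_0$ contains $\xi_1$. Hence $(h,[E])$ is holomorphic at $\xi_0$.
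\end{proof}

\subsection{The condition at the poles}

By Proposition \ref{prop:K}, each function $j_{p,\beta}(\xi,1)/\prod_w\Gamma(1+w(\xi))$ is entire. So we may put $\xi=s\lambda$, and the coefficients of $sJ_p$ become rational functions of $s$. Their finite poles lie in
\[
\Pi:=\{s\ne0:\ ws\in\Z\text{ for some tangent weight }w\}.
\]
We write $e^{xs}$ and $q^{sP}$ for the diagonal matrices with entries $e^{x_ps}$ and $q^{sP|_p}$, and put
\[
\gamma(s):=\diag\Big(\frac{s^{c_ps}}{\prod_{w\in W_p}\Gamma(1+ws)}\Big).
\]

\begin{corollary}\label{cor:K}
Let $s_0\ne0$. Expand the vector $q^{s_0P}\gamma(s)\,sJ$ in monomials $q^\kappa\tau^\alpha$ with $\kappa\in\C^r$. Then every coefficient belongs to $\cK_{s_0}$.
\end{corollary}

\begin{proof}
By homogeneity, a coefficient is a linear combination of vectors with components $s^{c_ps+c_1(\beta_p)-d}h_p(s\lambda)$, where $h$ is as in Proposition \ref{prop:K} with $\xi_0=s_0\lambda$. The class $c_1^T(TX)$ is a linear combination of the $P_i$ plus a constant weight. Hence $c_ps_0+c_1(\beta_p)$ does not depend on $p$. The remaining factor $s^{(s-s_0)c_p}$ is a unit by Lemma \ref{lem:K}(c).
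\end{proof}

\subsection{Proof of Proposition \ref{prop:local}(a)}

Expand the coefficients of $J_p$ in Laurent series in $\hbar=1/s$, and put $R:=\C[[q,\tau,\hbar]]$. On $R^N$ we have the commuting operators $\nabla_v=\hbar\partial_v+v\bullet$ for $v\in\C^N$, and $\nabla_i=\hbar q_i\partial_{q_i}+P_i\bullet$. Let $Y_p$ be the $R$-linear map with $Y_p(v)=\partial_vJ_p$ for $v\in\C^N$. The quantum differential equation and the divisor and string equations \cite{Givental1996} say that
\[
Y_p\nabla_v=\hbar\partial_vY_p,\qquad Y_p\nabla_i=(\hbar q_i\partial_{q_i}+P_i|_p)Y_p,\qquad Y_p(\mathbf 1)=sJ_p .
\]

In the basis of idempotents of $\bullet$, all these operators are diagonal modulo $\hbar$. Choose $v$ with distinct components. Then the differences of the eigenvalues of $v\bullet$ are invertible, so we can diagonalize $\nabla_v$ order by order in $\hbar$. The lowest off-diagonal term of any other operator then commutes with $v\bullet$, so it vanishes. We obtain a basis $e_p$ of $R^N$, equal to the standard one at $q=0$, with $\nabla_ie_p=k_{ip}e_p$, $k_{ip}\in R$, and $\nabla_ve_p\in Re_p$ for all $v$.

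The series $f:=Y_p(e_{p'})$ equals $\delta_{pp'}e^{\tau_p/\hbar}$ at $q=0$ and satisfies $(\hbar q_i\partial_{q_i}+P_i|_p-k_{ip'})f=0$. Suppose that $p'\ne p$. A lowest non-zero term $f_\beta q^\beta$ would have $\beta\neq0$ and would be killed by $\hbar\beta_i+P_i|_p-P_i|_{p'}$ for all $i$. This is impossible, so $f=0$.

For $p'=p$ the same equation shows that $\hbar\log f\in R$. Let $u_p$ be its value at $\hbar=0$. Since $sJ_p=Y_p(\mathbf 1)\in Rf$, we get $g_p\in R$, so its coefficients are regular at $s=\infty$. The equation for $\nabla_v$ shows that $\partial_vu_p$ is the $p$-th eigenvalue of $v\bullet$. Hence the $u_p$ are canonical coordinates. They are unique, because the coefficients of $e^{(u_p-u'_p)s}$ are regular at $s=\infty$ only if $u_p=u_p'$. \qed

\section{Analyticity near the large radius limit}

\subsection{A vector bundle and its frames}

For $x\in\C^N$ let $\cV_x$ be the sheaf on $\C$ of meromorphic vectors $g$ that are holomorphic at $s=0$ and satisfy
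\[
e^{xs}\gamma(s)\,g(s)\in\cK\qquad\text{for }s\ne0 .
\]
It is locally free of rank $N$, and it equals $\cO^N$ outside $\Pi$. It does not depend on the branches of $\log s$ and $\log q_i$, because changing them multiplies $e^{xs}\gamma$ by the class of a line bundle. Since $\cV_x=e^{-xs}\cV_0$, these sheaves form a holomorphic vector bundle $\cV$ on $\C^N\times\C$.

For $y\notin\R_{\le0}$ put $\Gamma^*(y):=(2\pi)^{-1/2}\,e^{y-(y+1/2)\Log y}\,\Gamma(1+y)$. By Stirling's formula, $\Gamma^*(y)\to1$ as $y\to\infty$ in any closed sector that avoids the negative axis. The reflection formula gives
\begin{equation}\label{eq:reflection}
\Gamma^*(y)\,\Gamma^*(-y)\,(1-e^{-2\pi iy})=1\qquad(\im y<0).
\end{equation}
Outside the singular rays, $G:=\diag(\prod_{w\in W_p}\Gamma^*(ws))$ is a frame of $\cV$.

Let $\theta$ be singular, and let $\ell_w$ be the logarithm of $w$ with $\im\ell_w+\theta\in[-\pi,\pi)$. Put $F_p^\theta:=x_p-\sum_{w\in W_p}w(\ell_w-1)$, which lies in $F_p+\Lambda$, and
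\[
M^\theta:=\diag\Big((2\pi s)^{-n/2}e^{F_p^\theta s}\prod_{w\in W_p}e^{-\ell_w/2}\Big),\qquad
\Delta^\theta:=\diag\Big(\prod_{w\in W_p^\theta}(-e^{2\pi iws})\Big).
\]
On the part of $\Sigma_\theta$ where $\arg s>\theta$ we have $\Log(ws)=\ell_w+\log s$, so $e^{xs}\gamma G=M^\theta$. Where $\arg s<\theta$ we must add $2\pi i$ for $w\in W_p^\theta$, so $e^{xs}\gamma G=M^\theta(\Delta^\theta)^{-1}$.

An adapted matrix $B$ defines a frame $\ff^B:=(e^{xs}\gamma)^{-1}BM^\theta$ of $\cV$ on $\Sigma_\theta$. On the two sides $\pm(\arg s-\theta)>0$ of the singular ray we have
\begin{equation}\label{eq:jumps}
\ff^B=GV_\pm,\qquad V_+=(M^\theta)^{-1}BM^\theta,\qquad V_-=\Delta^\theta V_+ .
\end{equation}
By \eqref{eq:reflection}, the diagonal part $G^\theta$ of $\ff^B$ has entries
\[
G_p^\theta=\prod_{w\in W_p\setminus W_p^\theta}\Gamma^*(ws)\prod_{w\in W_p^\theta}\Gamma^*(-ws)^{-1}.
\]
They are holomorphic and non-zero on $\Sigma_\theta$, and they tend to $1$ at infinity in closed subsectors. For $B=B^\theta$ we thus get a unipotent frame $\Phi:=\ff^B(G^\theta)^{-1}$ on $\Sigma_\theta$, with entries
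\begin{equation}\label{eq:Phi}
\Phi_{pp'}(x,s)=\frac{G_p^\theta\,M^\theta_{p'}\,B^\theta_{pp'}}{G_{p'}^\theta\,M^\theta_p\,B^\theta_{pp}} .
\end{equation}
For $p\prec_\theta p'$ put $H^\theta_{pp'}(x):=\re\big(e^{i\theta}(F_{p'}^\theta-F_p^\theta)\big)$. This function is additive along chains.

\begin{lemma}\label{lem:rho}
If $C$ is a $T$-curve from $p$ to $p'$ with $\varepsilon e^{i\theta}<0$, then $H^\theta_{pp'}=|\varepsilon|\log(|Q_C|/\rho_C)$.
\end{lemma}

\begin{proof}
The function $\varphi(y):=\re(y\Log y-y)$ extends continuously to $\C$, and its derivative in the real direction is $\log|y|$. We have
\[
\re\big(e^{i\theta}w(\ell_w-1)\big)=\varphi(we^{i\theta})+\theta\im(we^{i\theta}).
\]
The last term is the same for $w_i$ and for $w_i-a_i\varepsilon$. Since $e^{i\theta}=-|\varepsilon|/\varepsilon$, we get
\[
H^\theta_{pp'}=|\varepsilon|\log|Q_C|-\sum_i\big(\varphi(w_ie^{i\theta}+a_i|\varepsilon|)-\varphi(w_ie^{i\theta})\big).
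\]
The sum equals $|\varepsilon|\log\rho_C$.
\end{proof}

It follows that $\rho_C$ depends only on $(p,p',\varepsilon)$, that $\cD$ is defined by the finitely many inequalities $H^\theta_{pp'}<0$, and that $H^\theta_{pp'}=H^{\theta+\pi}_{p'p}$.

\subsection{The fixed-point problem}\label{sec:fixed}

Choose disjoint thin closed sectors around the singular rays. Choose a small $\delta'>0$ and a smooth function $\chi:\C\to[0,1]$ with bounded derivative, such that $\chi$ is supported in these sectors, vanishes near $0$, and equals $1$ within distance $2\delta'$ of $\Pi$. Let $\Omega$ be the set of points at distance at least $\delta'$ from $\Pi$. Since $\Pi$ lies in finitely many arithmetic progressions, we may assume that $\Omega$ contains arbitrarily large circles centered at $0$.

\begin{lemma}\label{lem:fixed}
There is $r_0>0$ with the following property. If $|u_p|<1$ and $0<|q_i|<r_0$, then for each $y_0\in\C^N$ there is a unique global section of $\cV_x$ that is bounded on $\Omega$ and equals $y_0$ at $s=0$. It is holomorphic in $(q,u)$, and its bound on $\Omega$ is uniform in $(q,u)$.
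\end{lemma}

\begin{proof}
Since $\cV_x$ does not depend on the branches, we may assume that $|\arg q_i|<4\pi$. Let $s\in\Omega$ lie in the thin sector around $\theta$, outside a fixed neighborhood of $0$. Then $(G^\theta)^{\pm1}$ and $1/B^\theta_{pp}$ are bounded. By \eqref{eq:positive} and \eqref{eq:Phi} there are constants $C_0,c>0$ such that
\begin{equation}\label{eq:estimate}
\|\Phi-1\|\le C_0\,(C_0|q|^c)^{|s|},\qquad |q|:=\max_i|q_i|<1 .
\end{equation}
The matrix $\widetilde\Phi:=1+\chi(\Phi-1)$ is unipotent, so it is a smooth frame of $\cV_x$ on $\C$. A vector $\widetilde\Phi y$ is a section if and only if
\[
\partial_{\bar s}y+\mathcal Ay=0,\qquad \mathcal A:=\widetilde\Phi^{-1}(\Phi-1)\,\partial_{\bar s}\chi .
\]
Here $\mathcal A$ is supported in $\Omega$, away from $0$. For small $q$ the matrices $\widetilde\Phi^{\pm1}$ are bounded on $\Omega$. The vector $y$ is holomorphic on $\C\setminus\Omega$, whose components are bounded. So the section is bounded on $\Omega$ if and only if $y$ is bounded on $\C$. By Liouville's theorem our problem is equivalent to
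\[
y(s)=y_0-\frac1\pi\int_\C\Big(\frac1{s-\zeta}+\frac1\zeta\Big)\mathcal A(\zeta)\,y(\zeta)\,d^2\zeta,\qquad y\in L^\infty(\C)^N .
\]
By \eqref{eq:estimate} the norm of the integral operator tends to $0$ with $q$. The Neumann series gives all the assertions.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:local}(b).} Let $\tilde g$ be the section with $y_0=\mathbf 1$. It depends only on $x$. The function $\tilde g_p/\prod_w\Gamma(1+ws)$ is entire in $s$. On each large circle in $\Omega$ it is bounded uniformly in $(q,u)$, so it extends holomorphically across the hyperplanes $q_i=0$. It remains to show that the Taylor series of $\tilde g$ in $(q,u)$ is $g$.

Let $s_0\in\Pi$ have argument $\theta$. By Lemma \ref{lem:K}(c), $q^{(s-s_0)P}$ is a unit of $\cK_{s_0}$, so $q^{s_0P}\tilde g$ is a section of $\cV_u$ near $s_0$. This means that
\begin{equation}\label{eq:recursion}
\tilde g_p+\sum_{p'\succ_\theta p}q^{s_0(P|_{p'}-P|_p)}\big(\Phi(u,s)^{-1}\big)_{pp'}\,\tilde g_{p'}\quad\text{is holomorphic at }s_0 .
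\end{equation}
The statement stays true if we drop the terms whose exponent of $q$ is not in $\Z^r$, because they transform by non-trivial characters under the monodromy in $q$. By Corollary \ref{cor:K}, the formal series $g$ satisfies the same relation.

By \eqref{eq:positive} all exponents in \eqref{eq:recursion} are positive. So the principal parts of a Taylor coefficient are determined by the coefficients of lower degree in $q$. If $\tilde g\ne g$, then a non-zero coefficient of $\tilde g-g$ of lowest degree in $q$ is entire. It vanishes at $0$, and it is uniformly bounded on a sequence of circles that tend to infinity. Hence it is zero, a contradiction. \qed

\section{Analytic continuation}

\subsection{Framings}

Let $\sE_{pp'}$ denote the matrix units. A \emph{term} is a matrix function
\[
c\,e^{Zs}\,\sE_{pp'},\qquad c\in\C^\times,\qquad Z=Z(x)=F_{p'}-F_p+\omega,\qquad\omega\in\Lambda .
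\]
It is \emph{small} at $x$ on a ray if $\re(Z(x)s)<0$ on that ray. A product of two terms is zero or a term, and the exponents $Z$ add up. The exponent of a diagonal term is constant.

\begin{definition}
A \emph{framing} consists of finitely many rays, which cut the $s$-plane into sectors of opening less than $\pi$, and of a frame
\[
\ff(x,s)=e^{-xs}\,\ff(0,s)\,e^{xs}
\]
of $\cV$ on a slight enlargement of each sector. We require that on each ray the two adjacent frames, taken in one of the two orders, satisfy $\ff'=\ff V$, where the \emph{jump} $V$ is $1$ plus a finite sum of terms. The framing is \emph{valid} at $x$ if each of these terms is small at $x$ on its ray.
\end{definition}

We regard the sums as lists and are not obliged to collect similar terms. The set $U$ on which a framing is valid is open and convex. We may always add rays with jump $1$.

\begin{lemma}\label{lem:bundle}
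A framing defines an extension of $\cV|_{U\times\C}$ to a holomorphic vector bundle $\overline\cV$ on $U\times\PP^1$. A section defined for large $|s|$ extends to $s=\infty$ if and only if its coordinates in the frames are bounded as $s\to\infty$, locally uniformly in $x$.
\end{lemma}

\begin{proof}
Work locally in $x$ and for large $|s|$. Near each ray replace the two frames by $\ff\,(1+\chi(V-1))$, where $\chi$ is a cut-off function of $\arg s$. This gives a single smooth frame, in which the $\bar\partial$-operator is $\bar\partial+(1+\chi(V-1))^{-1}(V-1)\bar\partial\chi$. The second summand decays exponentially with all its derivatives, so it extends smoothly by zero to $s=\infty$. The extended operator has square zero by continuity. Hence it defines a holomorphic bundle \cite{KM}. The description of sections follows from Riemann's extension theorem, and it shows that the local constructions agree.
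\end{proof}

We use the following theorem of Malgrange \cite{Malgrange}; see also \cite[\S I.5]{Sabbah}. \emph{Let $U$ be a connected complex manifold. If a holomorphic vector bundle on $U\times\PP^1$ is trivial over one point of $U$, then it is trivial over all points outside a hypersurface $\Theta$. Every section over $U\times\{0\}$ extends uniquely to $(U\setminus\Theta)\times\PP^1$, and the extension is meromorphic along $\Theta\times\PP^1$.}

When this applies to $\overline\cV$, we call the extension of $\mathbf 1$ the \emph{solution} of the framing. Suppose that two framings are valid near a point, and that their frames differ there by bounded matrices with bounded inverses. Then they define the same bundle near that point. So if one has a solution, then the other has one too, and it is a continuation of the first. We also need a converse.

\begin{lemma}\label{lem:rigid}
Suppose that two framings are valid on an open set and have the same solution there, which is a continuation of $g$. Then for generic $x$ their frames differ by matrices that are bounded as $s\to\infty$.
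\end{lemma}

\begin{proof}
Denote the solution by $g$ and put $g^{(p)}:=s^{-1}e^{-xs}\partial_{x_p}(e^{xs}g)$. This is a section of $\cV_x$, because $e^{xs}\cV_x$ does not depend on $x$ and $g(x,0)=\mathbf 1$. If $g=\ff y$, then $g^{(p)}=\ff\,(\sE_{pp}y+s^{-1}\partial_{x_p}y)$. So by Cauchy's estimates $g^{(p)}$ extends to $s=\infty$ for $x\notin\Theta$.

The vectors $g^{(p)}(x,0)$ are the columns of the Jacobi matrix of $x\mapsto x+\partial_sg(x,0)$. By \eqref{eq:param} this matrix is invertible near the large radius limit, and hence generically on every continuation. So for generic $x$ the $g^{(p)}$ form a global frame of both trivial bundles on $\PP^1$. The claim follows.
\end{proof}

\subsection{Moving terms}

Let a framing be valid at $x$, and let $\st$ be an off-diagonal term that is small at $x$ on both rays of a sector. Then $\st$ decays on the whole sector, and $(1+\st)^{-1}=1-\st$. A \emph{move at $x$} replaces the frame $\ff$ of this sector by $\ff(1+\st)$. The new framing is valid near $x$ and defines the same bundle there. The jumps on the two rays get multiplied, on the left or on the right, by $1\pm\st$.

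In particular, with the appropriate sign, a move transfers a given off-diagonal term from one ray to the next, up to sign. The only other effect is to add, on each of the two rays, products of this term with terms that were already there.

\begin{lemma}[Finitely many moves suffice]\label{lem:push}
Let a framing be valid at $x^0\in\cR$. Let $K\ni x^0$ be one of the following sets:
\begin{enumerate}
\item[(i)] a segment contained in $\cR\cap(x^0+e^{i\varphi}\R^N)$ for some $\varphi\in\R$;
\item[(ii)] the polydisc $\max_p|x_p-x_p^0|\le m(x^0)/4$, where $m:=\min_{p\ne p'}\operatorname{dist}(F_p-F_{p'},\Lambda)$.
\end{enumerate}
By adding rays and making finitely many moves at $x^0$, we can make the framing valid on $K$.
\end{lemma}

\begin{proof}
Call a term on a ray \emph{bad} if it fails to be small at some point of $K$. Bad terms are off-diagonal. We will single out some rays, called \emph{sinks}, on which a term that is small at $x^0$ is never bad. On each other ray $R$ we will choose a point $s_R$. The \emph{depth} of a term on $R$ is $-\re(Z(x^0)s_R)$. We claim that the choices can be made so that:
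\begin{quote}
$(*)$ Every bad term can be transferred to an adjacent ray which is a sink or on which its depth is strictly larger.
\end{quote}

In case (i), put $s':=e^{i\varphi}s$ and $Z':=e^{-i\varphi}Z$. Then $\im Z'$ is constant on $K$. Add the four half-axes of the $s'$-plane as rays, and let the two imaginary ones be the sinks. On the other rays choose the point with $\re s'=\pm1$. If $\im Z'=0$, then $Z'$ is real and has no zero on $K\subset\cR$, so the term is not bad. Otherwise we transfer it in the direction in which $\im Z'\cdot\im s'$ increases. This gives $(*)$.

In case (ii) there are no sinks. Take $|s_R|=1$, and add rays so that all sectors have opening at most $\pi/3$. For an off-diagonal term we have $|Z-Z(x^0)|\le|Z(x^0)|/2$ on $K$. So a bad term has depth at most $|Z(x^0)|/2$, and its ray makes an angle of at least $\pi/3$ with the direction in which it decays fastest. We transfer it towards that direction. This gives $(*)$.

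Let $\eta>0$ be a lower bound for the depths of all terms. Depths add under multiplication, so the transfers in $(*)$ preserve this bound. Suppose that all bad terms have depth at least $d$. Take them one at a time, and transfer each until it is no longer bad. By $(*)$ this requires finitely many moves. Every product created on the way lies on a sink or has depth at least $d+\eta$. So afterwards all bad terms have depth at least $d+\eta$.

On the other hand, $|Z(x)-Z(x^0)|\le2\max_p|x_p-x^0_p|$ for every term. So the depth of a bad term is bounded by a constant that depends only on $K$ and the $s_R$. After finitely many rounds no bad terms remain.
\end{proof}

\begin{lemma}[Branch points]\label{lem:branch}
Consider a framing whose solution is a continuation of $g$. Suppose that all its terms are small at $x^0$, except for one off-diagonal term $\st=ce^{Zs}\sE_{pp'}$ with $Z(x^0)=0$, and possibly one term $\st'=c'e^{-Zs}\sE_{p'p}$ on the opposite ray. Then the solution does not extend to any neighborhood of $x^0$.
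\end{lemma}

\begin{proof}
Put $\st'=0$ if it is absent. Add rays so that the set of rays is symmetric under $s\mapsto-s$ and all sectors have opening less than $\pi/2$. Choose $e\in\C^N$ such that, at $x^0+e$, the term $\st$ decays fastest along its own ray. Let $x$ go around the loop $x^0+\eta e^{i\varphi}e$, $0\le\varphi\le2\pi$. The direction of fastest decay of $\st$ makes one full turn. Each time it reaches the next ray, transfer $\st$ to that ray and $\st'$ to the opposite one.

The terms $\st$ and $\st'$ never share a ray, and their exponents vanish at $x^0$. So all products that are created are small at $x^0$. There are finitely many of them, and they do not depend on $\eta$. For small $\eta$ we thus obtain a continuation of the solution around the loop.

At the end, each frame has been multiplied by $1\pm\st$ and by $1\pm\st'$, in some order. The $(p,p')$ entry of this product is $\pm ce^{Zs}$, which is unbounded on some sector. By Lemma \ref{lem:rigid}, the continued solution differs from the original one. This holds for arbitrarily small loops.
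\end{proof}

\subsection{Proof of Theorem \ref{thm:domain}}\label{sec:domain}

Let $\mathbf B=(B_\theta)$ be a choice of an adapted matrix for each singular direction. Put
\[
\cD(\mathbf B):=\{x:\ H^\theta_{pp'}(x)<0\text{ whenever }p\ne p'\text{ and }(B_\theta)_{pp'}\ne0\}.
\]
This polyhedron contains $\cD$ by Lemma \ref{lem:rho}, and it is circular by \eqref{eq:positive}. Only finitely many polyhedra occur. Let $\cD^+=\cD(\mathbf B)$ be one that is maximal under inclusion. Parts (a) and (b) will show that it is unique.

\paragraph{Part (a).} For small $\delta>0$ take the rays $\theta\pm\delta$. Use the frames $\ff^{B_\theta}$ on the thin sectors and $G$ on the others. By \eqref{eq:jumps} this is a framing. The diagonal entries of $V_\pm$ are $\prod_{w\in W_p^\theta}(1-e^{\mp2\pi iws})$, so the diagonal terms are small. An off-diagonal term in position $(p,p')$ has $\re(Ze^{i\theta})=H^\theta_{pp'}$. Hence, on any compact subset of $\cD(\mathbf B)$, the framing is valid for all small $\delta$, and the bundle does not depend on $\delta$. We get a bundle on $\cD(\mathbf B)\times\PP^1$.

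A column operation multiplies $\ff^{B_\theta}$ by $1$ plus terms that are small on the ray $\theta$ for $x\in\cD$. So over $\cD$ the bundle is the same as for $B_\theta=B^\theta$. Let $u$ and $\arg q_i$ be bounded and $q$ small. By \eqref{eq:estimate}, the sections over $\{x\}\times\PP^1$ are the sections of $\cV_x$ that are bounded on $\Omega$. By Lemma \ref{lem:fixed}, evaluation at $s=0$ is bijective on this space. The Birkhoff--Grothendieck theorem shows that the bundle is trivial over $x$. By Section \ref{sec:fixed} the solution is $g$, and Malgrange's theorem gives (a).

\paragraph{Part (b).} Call a point $x^1\in\partial\cD^+$ \emph{general} if it lies on only one of the real hyperplanes $H^\theta_{pp'}=0$. General points are dense in the boundary. The hyperplane through $x^1$ comes from exactly two triples, $(\theta,p,p')$ and $(\theta+\pi,p',p)$. We will find a branch point on the line $x^1+i\R\mathbf P$.

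\emph{Step 1: division with remainder.} Write $B=B_\theta$ and $y=e^{-i\theta}s$. The ring $\mathcal E_\theta$ is spanned by functions $e^{iby}$ with real \emph{frequencies} $b$. The entry
\[
B_{pp}=\prod_{w\in W_p^\theta}(1-e^{2\pi i|w|y})
\]
has lowest frequency $0$ and highest frequency $b^*>0$. Given $b_0\in\R$, each element of $\mathcal E_\theta$ is congruent modulo $B_{pp}$ to one whose frequencies lie in $[b_0,b_0+b^*)$. Indeed, we can replace a frequency below this interval by higher ones, and a frequency above it by lower ones. Each replacement shifts it by at least $2\pi\min|w|$ and by at most $b^*$, so the process ends.

We can reduce $B_{pp'}$ in this way by adding a multiple of column $p$ to column $p'$. Any other entry $(p'',p')$ that changes has $B_{p''p}\ne0$. Then $H^\theta_{p''p'}=H^\theta_{p''p}+H^\theta_{pp'}$ is negative on $\cD^+$ and at $x^1$. So the operation does not shrink the polyhedron. The same applies to the entry $(p',p)$ of $B_{\theta+\pi}$. If both entries could be reduced to zero, the new polyhedron would contain $\cD^+$ and $x^1$, contrary to maximality. We may therefore assume that $B_{pp'}$ is not divisible by $B_{pp}$.

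\emph{Step 2: a branch point.} Reduce $B_{pp'}$, and let $b_1$ be the lowest frequency of the result. All its frequencies lie in $[b_1,b_1+b^*)$. Put $\zeta:=e^{i\theta}(F_{p'}^\theta-F_p^\theta)$. By \eqref{eq:jumps}, a frequency $b$ gives a multiple of $e^{(\zeta+ib)y}$ on the ray $\theta+\delta$, and a multiple of $e^{(\zeta+ib-ib^*)y}$ on the ray $\theta-\delta$.

By \eqref{eq:positive}, $\zeta$ takes every imaginary value on $x^1+i\R\mathbf P$. Let $x^0$ be the point of this line where $\zeta=-ib_1$. At $x^0$ exactly one of the above terms has exponent zero, and the others are small.

In the same way, reduce the entry $(p',p)$ of $B_{\theta+\pi}$, choosing $b_0$ to be minus the imaginary part of the corresponding $\zeta$ at $x^0$. Then its terms are small at $x^0$, except possibly for one on the ray $\theta+\pi+\delta$ whose exponent vanishes at $x^0$. All remaining terms are small at $x^0$ if $\delta$ is small.

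Near $x^0-\eta\mathbf P$, for small $\eta>0$, the framing stays valid as $\delta$ decreases to any smaller positive value. Its solution is therefore $g$. By Lemma \ref{lem:branch}, $g$ does not extend from $\cD^+$ to a neighborhood of $x^0$.

\emph{Step 3: conclusion.} Suppose that $U\not\subseteq\cD^+$. Follow a path in $U$ from $\cD$ until it first meets $\partial\cD^+$, and take a ball $O\subset U$ around that point. The convex set $O+i\R\mathbf P$ lies in $U$, and $g$ extends to it from $\cD^+$. It contains a general point $x^1$, and hence also $x^0$. This contradicts Step 2.

\paragraph{Part (c).} By admissibility, each fixed point has at most one weight with $we^{i\theta}\in\R$. So $X^\theta$ is a disjoint union of points and $T$-curves, and every $T$-curve occurs for some $\theta$. For the ends $p\prec_\theta p'$ of such a curve we have $B^\theta_{pp'}=1$. Column operations change this entry by multiples of $B_{pp}^\theta$, which vanishes at $s=0$. So the entry is non-zero in every adapted matrix, and $\cD(\mathbf B)=\cD$. \qed

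\subsection{Proof of Theorem \ref{thm:painleve}(a) and (b)}

By Section \ref{sec:domain}, there is a framing with solution $g$ that is valid at the initial point of the path.

If $\Lambda$ is discrete, then the function $m$ of Lemma \ref{lem:push} is continuous and positive on $\cR$. It is therefore bounded below along the path. Finitely many applications of Lemma \ref{lem:push}(ii) continue $g$ to the end point, and the monodromy theorem gives (a).

For (b), apply Lemma \ref{lem:push}(i) to each edge. To approximate a given path, first approximate it by a polygonal path with generic vertices that changes one coordinate at a time. The vertices lie in $\cR$. So the complex line through each edge contains only countably many points outside $\cR$. We avoid them by replacing the edge with two nearby segments in that line. \qed

\subsection{Proof of Theorem \ref{thm:painleve}(c)}

We will run the Euclidean algorithm for the pair $(a,b)$ by analytic continuation. This will produce branch points that accumulate at a point of $\cR$.

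Number the fixed points $1,2,3$ so that their weights are $\{-a,b\}$, $\{a,a+b\}$ and $\{-b,-a-b\}$. The singular directions are $0$ and $\pi$. A \emph{monomial of order $d$} is a function $e^{2\pi ids}$ with $d\in\Z a+\Z b$. Let $\sa$ and $\sbb$ be the monomials of orders $a$ and $b$. The \emph{block} of a matrix is its upper left $2\times2$ submatrix. Put
\[
\sU(f):=1+f\sE_{12},\qquad\sL(f):=1+f\sE_{21},\qquad
\sH:=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad S^\dagger(s):=S(-s)^t .
\]

Let $S$ be a $2\times2$ matrix such that $S-1$ involves only monomials of positive order. Let $v=\pm(F_2-F_1)/2\pi i+d$ with $d\in\Z a+\Z b$. We say that a framing has \emph{type $(S,v)$} if the four half-axes are rays, the blocks of their jumps are given by
\begin{equation}\label{eq:type}
\ff_1=\ff_4\,\sU(1),\qquad\ff_2=\ff_1S,\qquad\ff_2=\ff_3\,\sL(1),\qquad\ff_3=\ff_4S^\dagger,
\end{equation}
and the blocks of all other jumps are $1$. Here $\ff_l$ stands for the frames in the $l$-th quadrant. In \eqref{eq:type} the $(1,2)$ entries are understood to be multiplied by $ce^{2\pi ivs}$ and the $(2,1)$ entries by its inverse, for some constant $c\neq0$. The indices $1$ and $2$ are interchanged if the sign in $v$ is negative. The terms in the blocks are small if $\im v>0$ and $|\re v|$ is small.

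\emph{Step 1: the initial framing.} We have $M^\pi=M^0\Delta^\pi$ with $\Delta^\pi=\diag(-\sbb,\sa^2\sbb,1)$. The closures of the cells are a point, a line and $\PP^2$. So the blocks of $B^0$ and of $B^\pi\Delta^\pi$ are
\[
\begin{pmatrix}1-\sa&\sa^j\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1-\sbb&0\\ \sa^k(1-\sa\sbb)&(1-\sa)(1-\sa\sbb)\end{pmatrix},
\]
with $j=0$ and $k=-1$. Operations on the first two columns give adapted matrices with any other $j$ and $k$. In the quadrants $1,2,3,4$ use those with $j=1$, $k=1$, $k=0$, $j=0$ respectively.

Write the corresponding frames as $GV_l$, and let $A_l$ be the block of $V_l$. By \eqref{eq:jumps}, up to conjugation by $M^0$, the blocks $A_1$ and $A_2$ are the displayed matrices with $j=k=1$. The blocks $A_4$ and $A_3$ are obtained from them by inverting $\sa$ and $\sbb$ and changing the sign of the off-diagonal entry. Cut each quadrant into three equal sectors. Starting from the real axis, use the frames
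\[
GV_l,\qquad GV_l\diag(1,1,\det A_l),\qquad G\diag(A_l,1).
\]
All jumps are then $1$ plus finite sums of terms. Their blocks on the imaginary axis are $A_1^{-1}A_2$ and $A_4^{-1}A_3$. Multiplying out and conjugating by $\diag(1,-1)$, we find that the framing has type $(S,v)$ with
\begin{equation}\label{eq:S0}
S=(1-\sa\sbb)(1+\sa\sH)-\sbb\sE_{11},\qquad v=(F_2^0-F_1^0)/2\pi i .
\end{equation}
Start at a point with $v\in i\R_{>0}$ and $\re x_3$ large. This point lies in $\cD$, and the framing is valid there. Away from the real axis, $V_l-1$ and $A_l-1$ decay on the sectors where they are used. Hence the solution is $g$.

We will vary only $x_2$, along a path whose length is bounded in advance, and move only terms in the block. Such moves act separately on the block and on the other entries, and they leave the $(3,3)$ entries unchanged. Measure depth with $|s_R|=1$ at the current point. The off-diagonal terms that involve the index $3$ have arbitrarily large depth if $\re x_3$ is large. Moves only create deeper terms of this kind, and a displacement of $x_2$ lowers any depth by at most its length. So these terms stay small within distance $1$ of the path, and we may ignore them. By Lemma \ref{lem:branch}, for each type $(S,v)$ that we reach, the solution does not extend across the \emph{center} $v=0$.

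\emph{Step 2: half-turns.} Move $v$ from $i\eta$ to $-i\eta$ along a small half-circle in $\re v\ge0$. On the way, multiply the frames in the upper half-plane by $\sU(-1)$ and those in the lower half-plane by $\sL(1)$. Do this in quadrants $1$ and $3$ while $\im v>0$, and in quadrants $2$ and $4$ while $\im v<0$. These are legitimate moves. Then conjugate \eqref{eq:type} by $\sE_{12}-\sE_{21}$, which interchanges the two indices. The result has type
\[
(\mathsf RS\mathsf R^{-1},-v),\qquad \mathsf R:=(\sE_{12}-\sE_{21})\,\sU(1)=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.
\]
We have $\mathsf R^3=1$, and conjugation by $\mathsf R$ acts by $\sE_{12}\mapsto-\sE_{21}\mapsto\sH\mapsto\sE_{12}$. In particular, three half-turns keep $S$ and change the sign of $v$.

\emph{Step 3: shifts.} Suppose that $S_{12}$ is a monomial $\mu$ of order $d$ plus monomials of higher order. Then the framing is valid for $\im v>0$ and $-d<\re v\le0$. At $\re v=-d/2$, multiply the frames in quadrants $1,2,3,4$ by $\sU(\mu)$, $\sL(-1)$, $\sL(-\mu^{-1})$, $\sU(1)$ respectively. Each of these terms is small on its closed quadrant. The jump $S$ becomes $\sU(-\mu)S\,\sL(-1)$, and the new framing has type $(S',v+d)$, where
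\begin{equation}\label{eq:shift}
S'=\begin{pmatrix}S_{11}-S_{12}-\mu(S_{21}-S_{22})&\mu^{-1}S_{12}-S_{22}\\ \mu(S_{21}-S_{22})&S_{22}\end{pmatrix}.
\end{equation}
It is valid for $\im v>0$ and $-d\le\re v<0$, so we can proceed to a point just above the new center.

\emph{Step 4: the Euclidean algorithm.} Let $\mu$ and $\nu$ be monomials of rationally independent orders $0<d<d'$. Say that $S$ is \emph{ready} for $(\mu,\nu)$ if the following hold:
\begin{itemize}
\item $S$ is a polynomial in $\mu$ and $\nu$;
\item $S\equiv1+\mu M\pmod\nu$, where $M=\sE_{12}$ or $M=\sH$;
\item the coefficient of $\nu$ in $S_{12}$ is $1$.
\end{itemize}
Two half-turns transform \eqref{eq:S0} into
\[
\begin{pmatrix}1-\sa\sbb&\sbb\\-\sa(1-\sa\sbb)&1-\sbb-\sa\sbb\end{pmatrix}.
\]
Now make two shifts with the monomial $\sbb$. By \eqref{eq:shift}, the $(1,2)$ entry becomes first $\sbb+\sa\sbb$ and then $\sa+\sbb+\sa\sbb$. The final matrix is congruent to $1+\sa\sE_{12}$ modulo $\sbb$, so it is ready for $(\sa,\sbb)$.

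Suppose that $S$ is ready for $(\mu,\nu)$, and shift with $\mu$. By \eqref{eq:shift}, $S'$ is a polynomial in $\mu$ and $\nu':=\nu/\mu$, and
\[
S'\equiv1+\mu M'+\nu'\sE_{12}\pmod{\mu\nu'},
\]
where $M'=-\sE_{21}$ if $M=\sE_{12}$, and $M'=\sH$ if $M=\sH$. After at most two half-turns, neither of the two coefficient matrices is $-\sE_{21}$. The matrix is then ready for the pair $\mu,\nu'$, arranged by increasing order. So the process can be repeated forever. The orders $d_k$ of the successive shifts are the numbers subtracted in the Euclidean algorithm for $(a,b)$. Hence $d_k>0$ and $\sum d_k\le a+b$.

\emph{Step 5: the path.} By inserting three half-turns when needed, we can choose the direction of each shift. So, in the original coordinate $v$, the centers converge to a constant plus $\sum\pm d_k$, with arbitrary signs. These sums form an uncountable set. Choose the signs so that the limit is not in $\Z a+\Z b$. Choose the radii of the half-turns to be small, summable, and outside $\Z a+\Z b$. We obtain a path of finite length which lies in $\cR$, including its end point.

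If $g$ extended along this path, it would be meromorphic on a ball around the end point. This ball contains a tail of the path and all but finitely many centers, which contradicts Lemma \ref{lem:branch}. \qed

\subsection{Proof of Corollary \ref{cor:Z}}

Put $\log s=\pi i-\log z$. The reflection formula transforms \eqref{eq:Z} into
\[
Z(E)=\Big(\frac z{2\pi}\Big)^{n/2}(2\pi is)^n\,\big(e^{xs}\gamma g,\ [E^\vee\otimes K_X]\big),
\]
where the pairing is evaluated at $\xi=s\lambda$. For $x\notin\Theta$, every continuation of $g$ that we constructed is a holomorphic section of $\cV$. So $e^{xs}\gamma g$ is a holomorphic combination of vectors $[E']$, and the pairing is holomorphic by Lemma \ref{lem:K}(a). \qed

\end{document}
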